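# Markov chains with loops as determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all Markov chains on a discrete space whose set of visited states is a determinantal point process for every initial distribution. Apart from two explicit families, these are the chains whose range becomes a loop-free Markov chain once the states are listed in a suitable order. We give a criterion in terms of hitting probabilities and construct the correlation kernels. For every other chain, and a generic initial distribution, the determinantal property already fails on four points.

## Introduction

A random subset $R$ of a finite or countable set $\mathfrak X$ is a *determinantal point process* if there is a complex matrix $K$, its *correlation kernel*, such that
$$\operatorname{Prob}\{S\subset R\}=\det[K_{xy}]_{x,y\in S}$$
for all finite $S\subset\mathfrak X$. No symmetry is required of $K$. See [3, 11] for surveys and [10] for nonsymmetric kernels.

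Certain renewal processes were among the first examples [9, 11]. Borodin [2] proved that if a Markov chain never visits a state twice, then its trajectory is determinantal for any initial distribution. Another general class, the one-dependent processes on $\mathbb Z$, was found in [4].

The set of visited states, or *range*, makes sense for an arbitrary Markov chain. The goal of this paper is to replace the loop-free hypothesis of [2] by a necessary and sufficient condition. Loops turn out to be allowed, but they are severely constrained. For example, the range of an irreducible chain is determinantal for all initial distributions exactly when, among any three states, there is one from which another is visited almost surely. We know of no earlier converse to the theorem of [2].

For sufficiency, we reorder the state space, in general against the direction of time, and then evaluate a determinant as in [2, Lemma 1.2]. For necessity, we must rule out all possible kernels. The first relations among principal minors occur for $4\times4$ matrices. They go back to Nanson and Muir, were studied in [5, 8], and were used in [6] to show that certain random partitions are not determinantal. As in [8], we work with products of matrix entries along cycles. We treat these as algebraic functions of the initial distribution and apply unique factorization; a different factorization method for principal minors appears in [1]. In our problem four points always suffice, although no finite list of equations, even up to the natural symmetries, describes principal minors of all sizes [1].

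As an application, we settle the case of random walks on torsion-free groups.

## 1. Ranges of Markov chains

Let $P$ be any stochastic matrix on $\mathfrak X$, and let $R=\{X_0,X_1,\dots\}$ be the range of the corresponding chain with initial distribution $\pi$. Set
$$\rho(S)=\mathbb P_\pi\{S\subset R\},\qquad h(x,y)=\mathbb P_x\{y\in R\}.$$
We say that $x$ *leads to* $y$ if $h(x,y)>0$, and that $x$ *forces* $y$, written $x\Rightarrow y$, if $h(x,y)=1$. Both relations are transitive. A *class* is a communicating class. In a recurrent class all states force each other. Two distinct states that force each other are recurrent, so forcing is a partial order on a transient class.

Two states of one class form a *free pair* if neither forces the other. For a class $C$, let $F(C)$ be the set of its states that belong to free pairs, and let $U(C)$ be the set of states outside $C$ that lead to $C$.

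**Definition.** *A class $C$ is* foldable *if $F=F(C)$ is empty, or if the following conditions hold with $U=U(C)$.*

- **(C1)** *No three states of $C$ are pairwise free.*
- **(C2)** *For each $w\notin F\cup U$, the function $h(\cdot,w)$ is constant on $F\cup U$.*
- **(C3)** *If $u,v\in U$ and $u$ leads to $v$, then $h(u,a)=h(v,a)$ for all $a\in F$.*
- **(C4)** *If $u\in U$ and $\{a,b\}\subset C$ is a free pair, then $\mathbb P_u\{a,b\in R\}=h(u,a)h(u,b)$.*

*The chain is* foldable *if all its classes are.*

Every point process on three points is determinantal. This accounts for two further families.

**Definition.** *The chain is* exceptional *if it is of one of the following types.*

- **(E1)** *It has exactly three transient states and one recurrent class, or exactly two transient states and two recurrent classes.*
- **(E2)** *$\mathfrak X=U\sqcup\{a,b\}\sqcup Z$, where $Z$ is a recurrent class reached almost surely from every state, $\{a,b\}$ is both a class and a free pair, and $U=U(\{a,b\})$. Moreover, $h(\cdot,a)$ and $h(\cdot,b)$ are constant on $U$, and all classes in $U$ are foldable.*

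We equip the set of initial distributions with the total variation metric, which is complete.

**Theorem 1.1.** *For any Markov chain on $\mathfrak X$, the following are equivalent.*

(a) *The range is determinantal for every initial distribution.*

(b) *The set of initial distributions for which $R\cap Y$ is determinantal whenever $|Y|\le4$ is not meagre.*

(c) *The chain is foldable or exceptional.*

Write $Q(x,y)=\mathbb P_\pi\{y\in R\mid x\in R\}$, with an arbitrary value if $\rho(x)=0$.

**Theorem 1.2.** *A chain is foldable if and only if there is a linear order $<$ on $\mathfrak X$ such that, for every $\pi$,*
$$\rho(x_1,\dots,x_n)=\rho(x_1)\,Q(x_1,x_2)\cdots Q(x_{n-1},x_n)\qquad\text{whenever }x_1<\dots<x_n. \tag{1.1}$$
*In this case the range has the correlation kernel*
$$K_{xy}=\rho(x)-\mathbf 1_{y<x}\,Q(y,x). \tag{1.2}$$

***Comments.*** 1. Formula (1.1) says that, given $x\in R$, the parts of $R$ on the two sides of $x$ are independent. Thus the points of $R$ in any finite window, read in increasing order, form a loop-free Markov chain.

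2. A chain with no free pairs is foldable, and for the order constructed below one may take $Q(y,x)=h(y,x)$ in (1.2). For a loop-free chain all classes are singletons, and we recover [2, Theorem 1.1] with the same kernel.

3. An exceptional chain has both transient and recurrent states. For all other chains, (a) is equivalent to foldability.

4. Free pairs do occur in foldable chains. Take an irreducible nearest-neighbour chain on three half-lines glued at their origin, which almost surely escapes along the third one. It is foldable, and $F$ consists of the first two half-lines without the origin.

For an example with $U\neq\varnothing$, consider the following walk on $\mathbb Z\times\mathbb Z/2\mathbb Z$. With probability $1/2$ its step is $(0,1)$. Otherwise it is $(j,\epsilon)$, where $j\ge1$ has probability $8/9^j$ and $\epsilon$ is uniform and independent of $j$. Each level is a class and a free pair. From a lower level, each of its points is visited with probability $2/3$ and both with probability $4/9$. Hence (C1)–(C4) hold.

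## 2. Folding the state space

Call two states *related* if one forces the other. We will use the tree property, familiar for dominators in directed graphs:
$$x\Rightarrow y\ \text{ and }\ x\Rightarrow z\quad\text{imply that $y$ and $z$ are related.} \tag{2.1}$$
Indeed, starting from $x$, one of $y,z$ is visited first with positive probability, and that state must force the other.

**Lemma 2.1.** *Let $C$ be a class that contains a free pair and satisfies* (C1). *Then $C=A\sqcup B\sqcup C_0$, where the free pairs are exactly the pairs with one state in $A$ and one in $B$, and each state of $A\cup B$ forces each state of $C_0$.*

**Proof.** Fix a free pair $\{a,b\}$. By (C1), every state of $C$ is related to $a$ or to $b$. Let $A$, $B$, $C_0$ consist of the states related only to $a$, only to $b$, and to both. By transitivity and (2.1), both $a$ and $b$ force every state of $C_0$. In particular, any two states of $C_0$ are related.

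Suppose that $x\in A$ forces $y\in B$. Whether $a\Rightarrow x$ or $x\Rightarrow a$, it follows that $y$ is related to $a$, a contradiction. The case $y\Rightarrow x$ is symmetric. So all such pairs are free. By (C1), there are then no free pairs inside $A$ or inside $B$.

Finally, let $x\in A$ and $z\in C_0$. If $x\Rightarrow a$, then $x\Rightarrow z$. If $a\Rightarrow x$, then $x$ and $z$ are related by (2.1), and $z\Rightarrow x$ would give $b\Rightarrow x$. So again $x\Rightarrow z$. The same argument applies to $B$. □

**Proposition 2.2.** *Let $V$ be a union of foldable classes. There is a linear order on $V$ for which* (1.1) *holds for all $\pi$ and all $x_1<\dots<x_n$ in $V$.*

**Proof.** Put $x\prec y$ if $x$ leads to $y$ but not conversely, or if $x\ne y$ lie in one transient class and $x\Rightarrow y$. This is a strict partial order. Extend it to a linear order $\prec$ on $V$.

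For each class of $V$ containing a free pair, fix a decomposition as in Lemma 2.1, and let $\mathfrak B$ be the union of the sets $B$. Define $<$ by listing first $\mathfrak B$ in the order opposite to $\prec$, and then $V\setminus\mathfrak B$ in the order $\prec$.

We prove (1.1) for $S=\{x_1<\dots<x_n\}$ by induction on $n$. It is trivial for $n\le2$, so let $n\ge3$. Call two states *comparable* if one leads to the other. If some $\rho(x_i)$ is zero, or if two consecutive states are incomparable, both sides vanish. Assume that neither happens.

*Step 1: all states of $S$ are comparable.* By transitivity, this holds within $S\cap\mathfrak B$ and within $S\setminus\mathfrak B$. If both parts are nonempty, their $\prec$-least elements are consecutive in $S$, so one of them, $m$, leads to all of $S$. Take $b\in S\cap\mathfrak B$, with class $C$, and $x\in S\setminus\mathfrak B$. If $m\in C$, then $b$ leads to $x$. If $x\in C\cup U(C)$, then $x$ leads to $b$. In the remaining case $m\in U(C)$, and (C2) gives $h(b,x)=h(m,x)>0$.

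*Step 2: the last class.* The classes meeting $S$ are therefore linearly ordered by accessibility. Let $C$ now be the last of them. Then $S\cap C\cap\mathfrak B$ is an initial segment of $S$, and $(S\cap C)\setminus\mathfrak B$ is a final segment.

It suffices to find an endpoint $z$ of $S$, with neighbour $e$ in $S$, such that
$$\rho(S)=\rho(S\setminus\{z\})\,h(e,z),\qquad \rho(e,z)=\rho(e)\,h(e,z). \tag{2.2}$$
If one of the two segments has at least two states, its outermost state $z$ is forced by its neighbour $e$, and (2.2) is immediate.

Otherwise $S\cap C\subset\{x_1,x_n\}$. Take $z=x_n$ if $x_n\in C$, and $z=x_1\in\mathfrak B$ if not. Then $e$ lies in $S'=S\setminus C$, which gives the second equality in (2.2). Let $C'$ be the last class meeting $S'$.

*Step 3: $h(y,z)=h(e,z)$ for all $y\in S'\cap C'$.* If $z\in F(C)$, this is (C3). If not, then $z=x_n$, and $e$ is the $<$-largest element of $S'$.

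Suppose that $e\in C'$. If $\{e,y\}$ is free, apply (C2) to $C'$. If one of $e,y$ forces the other, the forced state is visited before $z$ can be, and the strong Markov property gives the equality.

Suppose that $e\notin C'$. Then $e\prec y$ and $y<e$, so $y\in\mathfrak B$. Thus $y\in F(C')$ and $e\in U(C')$, and (C2) applies again.

*Step 4.* At the first time when all of $S'$ has been visited, the chain is at some $y\in S'\cap C'$ and has not entered $C$. If $S\cap C=\{z\}$, Step 3 and the strong Markov property give (2.2). If $S\cap C=\{b,z\}$ with $b=x_1\in\mathfrak B$, we need in addition
$$\mathbb P_y\{b,z\in R\}=h(y,b)h(y,z).$$
For $z\in F(C)$ this is (C4). For $z\notin F(C)$ it holds because $h(y,z)=h(b,z)=1$, by (C2) and Lemma 2.1. □

Any seven complex numbers are the principal minors of a $3\times3$ matrix $M$, cf. [8]. Indeed, they prescribe the diagonal, the products $c_{ij}=M_{ij}M_{ji}$, and the sum $t=M_{12}M_{23}M_{31}+M_{13}M_{32}M_{21}$. If $\tau^2-t\tau+c_{12}c_{23}c_{13}$ has a nonzero root $\tau$, take
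$$M_{12}=M_{23}=1,\quad M_{21}=c_{12},\quad M_{32}=c_{23},\quad M_{31}=\tau,\quad M_{13}=c_{13}/\tau .$$
Otherwise $t=0$ and, after relabelling, $c_{13}=0$. In that case take $M_{13}=M_{31}=0$ instead.

**Lemma 2.3.** *Consider a point process on $V\sqcup W$, with $|W|\le2$, that satisfies* (1.1) *on $V$. Suppose that for some function $g$ we have $\rho(S\cup T)=\rho(S)g(T)$ for all nonempty finite $S\subset V$ and all $T\subset W$. Then the process is determinantal, with a kernel given by* (1.2) *on $V\times V$.*

**Proof.** We may assume that $g(\varnothing)=1$. Choose a matrix $M$ on $\{*\}\sqcup W$ with principal minors $\det M_T=\rho(T)$ and $\det M_{\{*\}\cup T}=g(T)$. Extend (1.2) by
$$K_{xw}=\rho(x)M_{*w},\qquad K_{wx}=M_{w*},\qquad K_{ww'}=M_{ww'}\qquad(x\in V,\ w,w'\in W).$$
Let $S=\{x_1<\dots<x_n\}$. In $K_{S\cup T}$, subtract column $x_n$ from columns $x_1,\dots,x_{n-1}$. These columns now vanish outside rows $x_2,\dots,x_n$, where they form a triangular matrix with diagonal entries $-Q(x_i,x_{i+1})$. Expanding along them gives
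$$\det K_{S\cup T}=\prod_{i=1}^{n-1}Q(x_i,x_{i+1})\cdot\rho(x_1)\det M_{\{*\}\cup T}=\rho(S)g(T).\qquad\square$$

**Proof of (c) ⇒ (a) in Theorem 1.1.** For a foldable chain, apply Proposition 2.2 and Lemma 2.3 with $V=\mathfrak X$ and $W=\varnothing$.

In case (E2), take $V=U$, $W=\{a,b\}$ and $g(T)=\mathbb P_u\{T\subset R\}$. This does not depend on $u\in U$, because $h(u,a)$ and $h(u,b)$ determine it by (3.1) below. The factorization required in Lemma 2.3 follows from the strong Markov property at the time when all of $S$ has been visited. The class $Z$ lies in $R$ almost surely and contributes an identity block to the kernel.

In case (E1) with one recurrent class, use a $3\times3$ matrix and an identity block. With two recurrent classes $Z_1,Z_2$, the range contains one of them and misses the other. Exchange particles and holes on $Z_2$; this involution preserves the determinantal property [2, Theorem 2.1]. The set $V=Z_1\cup Z_2$ is then either full or empty, so Lemma 2.3 applies with $W$ the set of transient states. □

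## 3. Windows of four points

Let $\mathfrak X^\circ$ consist of all transient states and one representative of each recurrent class, with one modification. If the chain almost surely enters a recurrent class from every starting state, we omit one of the representatives.

For $a\in\mathfrak X^\circ$ and nonempty finite $S\subset\mathfrak X^\circ\setminus\{a\}$, set
$$q_a(S)=\mathbb P_a\{S\subset R\mid\text{no return to }a\}$$
if $a$ is transient, and $q_a(S)=0$ if $a$ is recurrent. Put $q_a(\varnothing)=1$ and $q_{ab}=q_a(\{b\})$. The classical last-exit decomposition gives
$$\rho(S)=\sum_{a\in S}\rho(a)\,q_a(S\setminus\{a\}),\qquad \varnothing\ne S\subset\mathfrak X^\circ\ \text{finite}. \tag{3.1}$$
To see this, stop the chain when it first reaches a recurrent state of $\mathfrak X^\circ$, which does not change $R\cap\mathfrak X^\circ$. Then sum over the state $a\in S$ whose last visit comes first.

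Applying (3.1) to $S=\{a,b\}$, with the chain started at $a$ and at $b$, we get
$$q_{ab}=\frac{h(a,b)\,(1-h(b,a))}{1-h(a,b)h(b,a)}. \tag{3.2}$$
In particular, $\{a,b\}$ is free exactly when $q_{ab}q_{ba}>0$.

Let $k\subset\mathbb C$ be the algebraic closure of the field generated by all the $q_a(S)$. It is countable and does not depend on $\pi$. Call $\pi$ *generic* if the numbers $\rho(x)$, $x\in\mathfrak X^\circ$, are algebraically independent over $k$.

**Lemma 3.1.** *The initial distributions that are not generic form a meagre set.*

**Proof.** Let $Y\subset\mathfrak X^\circ$ be finite, and suppose that $\sum_{y\in Y}\lambda_yh(\cdot,y)$ equals a constant $\lambda$. The function $(1-P)h(\cdot,y)$ is a positive multiple of $\mathbf 1_{\{y\}}$ for transient $y$, and is zero for recurrent $y$. Hence $\lambda_y=0$ for transient $y$. Evaluation at a recurrent $y\in Y$ then gives $\lambda_y=\lambda$. If $\lambda\ne0$, the chain almost surely enters a recurrent class represented in $Y$ from every state, contrary to the definition of $\mathfrak X^\circ$. So all coefficients vanish.

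The affine map $\pi\mapsto(\rho(y))_{y\in Y}$ therefore has an image with nonempty interior in $\mathbb R^Y$. Thus a nonzero polynomial in the $\rho(y)$ is nonzero at some $\pi'$, and it has finitely many zeros on each segment ending at $\pi'$. Its zero set is closed and nowhere dense. There are only countably many such polynomials over $k$. □

*In the next three lemmas, $\pi$ is generic and $R\cap Y$ is assumed determinantal whenever $|Y|\le4$.* We regard the numbers $\sigma_x=1/\rho(x)$, $x\in\mathfrak X^\circ$, as independent variables over $k$. All triples and windows are subsets of $\mathfrak X^\circ$.

Let $K$ be a kernel on a window $Y$, and set $N_{xy}=\sigma_xK_{xy}$. By (3.1), $N_{xx}=1$, and the principal minors of $N$ of sizes two and three are
$$\ell_{xy}=q_{xy}\sigma_y+q_{yx}\sigma_x,\qquad
\beta=q_x(\{y,z\})\sigma_y\sigma_z+q_y(\{x,z\})\sigma_x\sigma_z+q_z(\{x,y\})\sigma_x\sigma_y .$$
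Hence
$$c_{xy}:=N_{xy}N_{yx}=1-\ell_{xy}\neq0 .$$
Put $\tau_{xyz}=N_{xy}N_{yz}N_{zx}$. The two *cycles* $\tau_{xyz},\tau_{zyx}$ of a triple are the roots of
$$\tau^2-t\tau+c_{xy}c_{yz}c_{xz},\qquad t=\beta+c_{xy}+c_{yz}+c_{xz}-1 .$$
At $\sigma=0$ this polynomial is $(\tau-1)^2$. Denote its discriminant by $D\in k[\sigma_x,\sigma_y,\sigma_z]$. On a four-point window, direct substitution gives
$$c_{uv}\,\tau_{aub}\,\tau_{abv}=c_{ab}\,\tau_{auv}\,\tau_{ubv}. \tag{3.3}$$

Say that $\{x,y,z\}$ *splits at $y$* if $\beta=\ell_{xy}\ell_{yz}$, that is,
$$\rho(x,y,z)\,\rho(y)=\rho(x,y)\,\rho(y,z). \tag{3.4}$$
Equivalently, its cycles are $c_{xy}c_{yz}$ and $c_{xz}$. By (3.1) and genericity, (3.4) then holds for every initial distribution. A triple *splits* if it splits at one of its states. We record three facts.

- **(S1)** If $q_{xy}q_{zy}>0$, the triple does not split at $y$, since $\beta$ has no term $\sigma_y^2$.
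- **(S2)** If $y$ forces $x$ or $z$, the triple splits at $y$.
- **(S3)** If $y$ does not lead to $x$ and $z$ does not lead to $y$, the triple splits at $y$, by the strong Markov property.

By (S2) and (S3), a triple that does not split contains a free pair, and none of its states forces another.

**Lemma 3.2.** *A triple splits if and only if $D$ is a square in $k[\sigma]$.*

**Proof.** If the triple splits, its cycles are polynomials, so $D$ is a square. Conversely, if $D$ is a square, both cycles are polynomials with constant term $1$. Each of $c_{xy},c_{yz},c_{xz}$ has degree at most one and constant term $1$. By unique factorization, these three factors are distributed between the two cycles. One cycle cannot receive three nonconstant factors, since $\deg t\le2$. After moving a constant factor if necessary, one cycle receives two factors and the other receives the third. □

**Lemma 3.3.** *Suppose that $|\mathfrak X^\circ|\ge4$ and some triple does not split. Then there is a free pair $\{a,b\}$ such that the triples that do not split are exactly those containing it. Every other $u\in\mathfrak X^\circ$ leads to this pair and cannot be reached from it, and $h(u,a)$, $h(u,b)$ do not depend on $u$.*

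**Proof.** Let $T$ be a triple that does not split. Take any $v\in\mathfrak X^\circ\setminus T$, and set $Y=T\cup\{v\}$ and $E=k(\sigma_y:y\in Y)$.

*Step 1: for some other triple $T'\subset Y$, the product $D_TD_{T'}$ is a nonzero square.* Number the triples of $Y$ from $1$ to $4$, with $T$ first. Let $r_i$ be the ratio of the two cycles of the $i$th triple. Dividing (3.3) by the same identity for the transposed matrix gives $r_1r_2r_3r_4=1$, for suitable choices of numerators.

Let $\Gamma$ be the Galois group of $E(\sqrt{D_1},\dots,\sqrt{D_4})$ over $E$. Then $\gamma(r_i)=r_i^{\chi_i(\gamma)}$, where $\chi_i$ is the sign character of $\sqrt{D_i}$, taken to be trivial if $D_i=0$. By Lemma 3.2, $\chi_1$ is nontrivial. We must show that $\chi_i=\chi_1$ for some $i\neq1$.

Otherwise, apply the homomorphism $r\mapsto\prod_{\gamma\in\Gamma}\gamma(r)^{\chi_1(\gamma)}$ to $r_1r_2r_3r_4=1$. Orthogonality of characters gives $r_1^{|\Gamma|}=1$. For $T=\{x,y,z\}$, the rational function
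$$\frac{t^2}{c_{xy}c_{yz}c_{xz}}=r_1+2+r_1^{-1}$$
is then constant. Its value at $\sigma=0$ is $4$, so $D_T=0$, a contradiction.

*Step 2.* Write $T=\{u,a,b\}$ and $T'=\{v,a,b\}$. Since $D_{T'}$ does not involve $\sigma_u$, Step 1 gives $D_T=\delta p^2$, where $p$ is a polynomial and $\delta\in k[\sigma_a,\sigma_b]$ is not a square. We claim that $q_{au}=q_{bu}=0$.

Suppose, say, that $q_{au}>0$. Modulo $c_{au}$ we can eliminate $\sigma_u$ and obtain $t^2\equiv\delta p^2$ in $k[\sigma_a,\sigma_b]$. Hence $c_{au}$ divides both $t$ and $p$, and $c_{au}^2$ divides
$$t^2-\delta p^2=4c_{ab}c_{au}c_{bu}.$$
It follows that $c_{au}=c_{bu}$, so $q_{ua}=q_{ub}=0$. At $\sigma_u=0$ we now have $\beta=0$, $t=1+c_{ab}$ and $D_T=\ell_{ab}^2$. Since $\delta$ is not a square, $\ell_{ab}=0$. Thus $q_{ua}=q_{ab}=q_{ba}=0$, and all three coefficients of $\beta$ vanish. So $\beta=0=\ell_{ab}\ell_{bu}$ and $T$ splits. This contradiction proves the claim.

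No state of $T$ forces another, so (3.2) gives $h(a,u)=h(b,u)=0$. Therefore $\{a,b\}$ is the unique free pair in $T$, and it does not depend on $v$. Also, $u$ leads to it, for otherwise $\beta=0=\ell_{ua}\ell_{ub}$.

The same reasoning applies to $T'$, and $v$ was arbitrary. Hence no triple containing $a,b$ splits, and every other state of $\mathfrak X^\circ$ leads to $\{a,b\}$ and cannot be reached from it. At most one pair can have the latter property, so all other triples split.

*Step 3.* The right-hand side of (3.3) now lies in $E$, and so does $\tau_{abv}\tau_{avb}$. Hence $\tau_{aub}=f\tau_{avb}$ with $f\in E$. Taking norms from $E(\sqrt{D_T})$ to $E$ gives $c_{ua}c_{ub}=f^2c_{va}c_{vb}$. Thus
$$(1-h(u,a)\sigma_a)(1-h(v,a)\sigma_a)(1-h(u,b)\sigma_b)(1-h(v,b)\sigma_b)$$
is a square. This implies $h(u,a)=h(v,a)$ and $h(u,b)=h(v,b)$. □

**Lemma 3.4.** *Let $C$ be a class. If every triple with at least two states in $C\cup U(C)$ splits, then $C$ is foldable.*

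**Proof.** Assume that $F=F(C)\ne\varnothing$, and put $U=U(C)$. All states of $C\cup U$ are transient, so they lie in $\mathfrak X^\circ$. Below, $\{a,b\}$ is an arbitrary free pair in $C$.

*Condition (C1).* By (S1), three pairwise free states cannot form a triple that splits.

*Condition (C4).* Let $u\in U$. By (S1), the triple $\{a,u,b\}$ can split only at $u$. Formula (3.4) for the chain started at $u$ is (C4). Combined with (3.1), it yields
$$\frac{q_{ab}}{h(u,b)}+\frac{q_{ba}}{h(u,a)}=1,\qquad u\in U. \tag{3.5}$$

The cycles of this triple are $c_{ua}c_{ub}$ and $c_{ab}$. On any window containing it we may transpose the kernel, and so we will assume that
$$\tau_{aub}=c_{ua}c_{ub}. \tag{3.6}$$
The polynomials $c_{ua}$, $c_{ub}$, $c_{ab}$ are irreducible. The first involves only $\sigma_a$, the second only $\sigma_b$, and the third involves both.

We also need the following observation:

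> $(*)$ If $\{x,y\}$ is free, $w$ does not lead to it, and $\{x,y,w\}$ splits, then it splits at $x$ or at $y$, and $h(x,w)=h(y,w)$.

This is clear if $x$ does not lead to $w$. Otherwise (S1) excludes splitting at $w$. If the triple splits at $y$, say, then (3.4) for the chain started at $y$ reads $h(y,x)h(x,w)=h(y,x)h(y,w)$.

*Condition (C2).* It suffices to treat $w\in\mathfrak X^\circ\setminus(F\cup U)$. Indeed, all states of a recurrent class have the same hitting probabilities, and those of the omitted class equal one minus the sum over the other recurrent classes.

Either $w$ does not lead to $C$, or $w\in C\setminus F$ and both $a$ and $b$ force $w$, by Lemma 2.1. In both cases $h(a,w)=h(b,w)$, using $(*)$ in the first. By Lemma 2.1, $h(\cdot,w)$ is therefore constant on $F$.

Now let $u\in U$. By (3.2),
$$c_{aw}=c_{bw}=1-h(a,w)\sigma_w=:c,\qquad c_{uw}=1-h(u,w)\sigma_w .$$
From (S2), (S3) and $(*)$ we get
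$$\tau_{auw}\in\{c_{ua}c,\ c_{uw}\},\qquad \tau_{ubw}\in\{c_{ub}c,\ c_{uw}\},\qquad \tau_{abw}\in\{c_{ab}c,\ c\}.$$
By (3.3) and (3.6),
$$c_{uw}c_{ua}c_{ub}\,\tau_{abw}=c_{ab}\,\tau_{auw}\tau_{ubw}.$$
Divisibility by $c_{ua}$, $c_{ub}$ and $c_{ab}$ selects the first alternative for all three cycles. Cancelling, we get $c_{uw}=c$, that is, $h(u,w)=h(a,w)$.

*Condition (C3).* Let $u\ne v$ lie in $U$, with $u$ leading to $v$. If one of them forces the other, the strong Markov property gives the claim. If they form a free pair, use $(*)$.

In the remaining case $v$ does not lead to $u$. By (S3) and the proof of (C4),
$$\tau_{auv}\in\{c_{uv}c_{va},\ c_{ua}\},\qquad \tau_{ubv}\in\{c_{uv}c_{vb},\ c_{ub}\},\qquad \tau_{abv}\in\{c_{va}c_{vb},\ c_{ab}\}.$$
By (3.3) and (3.6), $c_{ab}$ divides $\tau_{abv}$. Hence $\tau_{abv}=c_{ab}$ and
$$\tau_{auv}\tau_{ubv}=c_{uv}c_{ua}c_{ub}.$$
Exactly one factor on the left is divisible by the nonconstant polynomial $c_{uv}=1-h(u,v)\sigma_v$. Thus $h(u,a)=h(v,a)$ or $h(u,b)=h(v,b)$. By (3.5), each of these equalities implies the other. □

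**End of the proof of Theorem 1.1.** The implication (a) ⇒ (b) follows from Baire's theorem. Assume (b). By Lemma 3.1, there is a generic $\pi$ for which all windows of at most four points are determinantal. If all triples split, the chain is foldable by Lemma 3.4. Suppose that some triple does not split. Then there is a free pair, and hence there are at least two transient states.

If $|\mathfrak X^\circ|=3$, there are finitely many transient states, so a recurrent class is entered almost surely. The numbers of transient states and of recurrent classes then add up to four. This is (E1).

If $|\mathfrak X^\circ|\ge4$, take the pair $\{a,b\}$ from Lemma 3.3. It is a class, and $U=\mathfrak X^\circ\setminus\{a,b\}$ equals $U(\{a,b\})$. In particular, $\mathfrak X^\circ$ has no recurrent states. The chain started at $a$ eventually leaves $\{a,b\}$ and cannot enter $U$, so a recurrent class exists. By the definition of $\mathfrak X^\circ$, it is unique and is reached almost surely from every state. Finally, $h(\cdot,a)$ and $h(\cdot,b)$ are constant on $U$, and Lemma 3.4 applies to every class in $U$. This is (E2). □

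**Proof of Theorem 1.2.** For a foldable chain, Proposition 2.2 and Lemma 2.3 give (1.1) and (1.2). Conversely, (1.1) makes the range determinantal by Lemma 2.3, and it makes every triple split at its middle state. Apply Lemma 3.4 with a generic $\pi$. □

## 4. Irreducible chains and random walks

**Corollary 4.1.** *The range of an irreducible Markov chain is determinantal for every initial distribution if and only if, among any three states, one forces another.*

**Proof.** The chain is not exceptional, and the stated condition is (C1). Since $U=\varnothing$, conditions (C3) and (C4) are vacuous, and (C2) follows from (C1) by Lemma 2.1. □

**Corollary 4.2.** *The range of a random walk on a countable torsion-free group is determinantal for every initial distribution if and only if one of the following holds:*

1. *the walk cannot return to a state after leaving it;*
2. *the walk is recurrent;*
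3. *its steps are distributed as $g^\xi$, where $g$ is a fixed group element and $\xi$ is an integer random variable with $\xi\le1$ and $\mathbb E\xi>0$.*

**Proof.** In each case there are no free pairs, so the chain is foldable.

Conversely, suppose that the range is always determinantal and that 1 and 2 fail. All states are transient, so the chain is foldable. The class $H$ of the identity $o$ is a nontrivial subgroup, hence infinite. By (C1) and translation invariance, $o\Rightarrow s$ for some $s\in H\setminus\{o\}$. In particular, no step leaves $H$.

Suppose that $H$ contains a free pair. By invariance, $H=A\sqcup B$ in Lemma 2.1. A state $a\in A$ forces the infinitely many states $as^n$, $n\geq1$, which must all lie in $A$. A finite path of positive probability from $a$ to some $b\in B$ misses one of them. Then $b$ forces that state, a contradiction.

So forcing is a left-invariant linear order on $H$. The states forced by $o$ are almost surely ordered like their last visit times, so they have the order type of $\mathbb N$. If $g$ is the successor of $o$, it follows that $H=\{g^n:n\in\mathbb Z\}$, with $g^n\Rightarrow g^{n+1}$. A step $g^m$ with $m\ge2$ would give $g^m\Rightarrow g$, which is impossible. Hence $\xi\le1$. The walk is transient and visits every $g^n$ with $n\geq0$, so $\mathbb E\xi>0$. □

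For a chain that is neither foldable nor exceptional, Theorem 1.1 confines the initial distributions with determinantal range to a meagre set. We do not describe this set in general, and it can be nonempty. For instance, in an irreducible nearest-neighbour chain on $\mathbb Z$ that can escape in either direction, all pairs are free. Yet the range of the chain started at $0$ is an interval containing $0$. It therefore satisfies (1.1) for the order that lists $0,-1,-2,\dots$ and then $\dots,3,2,1$. For simple random walk, a deterministic start does not help.

**Proposition 4.3.** *The range of simple random walk on $\mathbb Z^d$, $d\ge3$, started at the origin is not determinantal.*

**Proof.** Let $Y=\{0,\ e_1+e_2,\ e_1+e_3,\ e_2+e_3\}$. By symmetry, $h$ takes one value $\theta\in(0,1)$ on all pairs of distinct points of $Y$. Consider the windows $x+Y$ as $x\to\infty$. Since $\rho(x)\sim\mathrm{const}\cdot|x|^{2-d}$ [7, Theorem 4.3.1], we have $\varepsilon:=\rho(x)\to0$ and $\rho(x+y)\sim\varepsilon$ for $y\in Y$.

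By the last-exit decomposition, a $j$-point set $S\subset x+Y$ is hit with probability $\sum_{y\in S}\rho(y)\eta_y$, where $\eta_y$ is the probability of no return to $S$ from $y$. Applying this formula to starting points in $S$ gives $\eta_y=1/(1+(j-1)\theta)$. Inclusion–exclusion then yields $\rho(S)\sim m_j\varepsilon$, where
$$m_2=\frac{2\theta}{1+\theta},\qquad m_3=\frac{3\theta}{1+2\theta}\,m_2,\qquad m_4=\frac{4\theta}{1+3\theta}\,m_3 .$$

Suppose that a kernel exists, and consider the products of its entries along cycles in the window. Each $2$-cycle is asymptotic to $-m_2\varepsilon$. The two $3$-cycles of a triple have sum asymptotic to $m_3\varepsilon$ and product $O(\varepsilon^3)$. So, along a subsequence, each $3$-cycle divided by $\varepsilon$ tends to $m_3$ or to $0$.

A $4$-cycle is a product of two $3$-cycles divided by a $2$-cycle. After division by $\varepsilon$, it therefore tends to $-m_3^2/m_2$ or to $0$. By the expansion of the $4\times4$ determinant, the sum of the six $4$-cycles is asymptotic to $-m_4\varepsilon$. Hence $m_2m_4/m_3^2$ is an integer. But this ratio equals $(4+8\theta)/(3+9\theta)$, which lies strictly between $1$ and $4/3$. □

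## References

[1] A. Al Ahmadieh and C. Vinzant. Determinantal representations and the image of the principal minor map. arXiv:2205.05267.

[2] A. Borodin. Loop-free Markov chains as determinantal point processes. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008) 19–28.

[3] A. Borodin. Determinantal point processes. arXiv:0911.1153.

[4] A. Borodin, P. Diaconis and J. Fulman. On adding a list of numbers (and other one-dependent determinantal processes). *Bull. Amer. Math. Soc.* **47** (2010) 639–670.

[5] A. Borodin and E. M. Rains. Eynard–Mehta theorem, Schur process, and their Pfaffian analogs. *J. Stat. Phys.* **121** (2005) 291–317.

[6] S. Gavrilova and L. Petrov. Tilted biorthogonal ensembles, Grothendieck random partitions, and determinantal tests. arXiv:2305.17747.

[7] G. F. Lawler and V. Limic. *Random Walk: A Modern Introduction.* Cambridge Univ. Press, 2010.

[8] S. Lin and B. Sturmfels. Polynomial relations among principal minors of a $4\times4$-matrix. *J. Algebra* **322** (2009) 4121–4131.

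[9] O. Macchi. The coincidence approach to stochastic point processes. *Adv. in Appl. Probab.* **7** (1975) 83–122.

[10] A. Poinas. On determinantal point processes with nonsymmetric kernels. arXiv:2406.03360.

[11] A. Soshnikov. Determinantal random point fields. *Russian Math. Surveys* **55** (2000) 923–975.
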